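\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\gc}{\mathrm{gc}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\Zj}{\mathrm{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mb}{\mathbf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newenvironment{remark}{\par\smallskip$\triangleleft$ \textbf{Remark:}}{$\triangleright$\par\smallskip}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
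\numberwithin{equation}{section}

\begin{document}
\title[Universality in a fixed neighborhood of the gradient catastrophe]{Universality in a Fixed Neighborhood of the Gradient Catastrophe for the Semiclassical Sine-Gordon Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Miller described below-threshold fluxon condensates of the semiclassical sine-Gordon equation within distance $\OO(\epsilon^{4/5})$ of a simple gradient catastrophe point. They gave one formula away from the poles of the Painlev\'e-I tritronqu\'ee solution, with error $\OO(\epsilon^{2/5})$, and another at each fixed pole, with error $\OO(\epsilon^{1/5})$. We prove a single formula that holds in a full neighborhood of the catastrophe point whose size is independent of $\epsilon$. Its error is $\OO(\epsilon^{4/5}+|x-x_\gc|+|t-t_\gc|)$, uniformly across the poles and for values of the Painlev\'e variable as large as a small multiple of $\epsilon^{-4/5}$. Every pole $p$ in that range produces the universal defect, with error $\OO(\epsilon^{4/5}(1+|p|))$. We also show that the tritronqu\'ee solution itself is the leading correction to the Riemann invariant of the background wave.
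\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the sine-Gordon equation with pure impulse data,
\begin{equation}
\epsilon^2u_{tt}-\epsilon^2u_{xx}+\sin u=0,\qquad u(x,0)=0,\quad \epsilon u_t(x,0)=G(x),
\label{eq:sG}
\end{equation}
in the limit $\epsilon\to0$. If $\|G\|_\infty<2$, the impulse is everywhere too weak to make a pendulum rotate, and it launches a modulated librational wave. The modulation obeys a Whitham system of elliptic type, whose solution can acquire an infinite gradient at some point $(x_\gc,t_\gc)$.

Lu and Miller \cite{LM} analyzed this event for the fluxon condensates associated with \eqref{eq:sG}. They mapped a window of size $\epsilon^{4/5}$ about the catastrophe point linearly onto a bounded part of the plane of the Painlev\'e-I variable $\tau$. Away from the poles of the tritronqu\'ee solution they found a correction of order $\epsilon^{1/5}$ to the wave. Within distance $\OO(\epsilon)$ of the preimage of a pole they found a localized defect of universal shape. The window shrinks to a point as $\epsilon\to0$ and contains a bounded number of defects. Inside it, neither result applies at distances from a defect that are large compared with $\epsilon$ and small compared with $\epsilon^{4/5}$.

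Our purpose is to remove these restrictions. We show that the tritronqu\'ee solution governs the condensate whenever $\epsilon\to0$ and $(x,t)\to(x_\gc,t_\gc)$, with no relation between the two rates and with no points excluded.

\subsection{The condensate and its background wave}
The fluxon condensate $\{u_N\}$ is a sequence of exact multi-breather solutions of the sine-Gordon equation with $\epsilon=\epsilon_N:=-(4\pi N)^{-1}\int_{\mathbb R}G\,\dd x$. It matches the data in \eqref{eq:sG} up to $\OO(\epsilon)$, and exactly when $G$ is a multiple of $\operatorname{sech}$. We work under the hypotheses of \cite{LM}, except that the catastrophe need not lie on the $t$-axis. Section~\ref{sec:RHP} recalls the definitions and lists the consequences that we use.

\begin{assumption}\label{ass}
The profile $G$ is even, of Schwartz class and increasing for $x>0$, with $-2<G(0)<0$. Its phase integral $\Psi$ satisfies \cite[Assumption 1.2]{LM} on a domain large enough for the contour deformations of that paper. The point $(x_\gc,t_\gc)$, with $x_\gc\ge0$ and $t_\gc>0$, is a point of simple gradient catastrophe in the sense of \cite[Definition 3.2]{LM}.
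\end{assumption}

For $0<m<1$ and $\nu\in\mathbb R$, the Jacobi functions $\sn,\cn,\dn$ and the Jacobi zeta function $\Zj$ are always evaluated at $(2\KK(m)\nu/\pi;m)$. Here $\Zj$ is the odd primitive of $\dn^2-\EE(m)/\KK(m)$. The librational wave $\dot u(\nu,m)\in(-\pi,\pi)$ and two constants are defined by
\begin{equation}
\ee^{\ii\dot u/2}=\dn-\ii\sqrt m\sn,\qquad \kappa(m):=\sqrt{m(1-m)},\qquad
\rho(m):=\frac{\EE(m)/\KK(m)-(1-m)}{\kappa(m)}.
\label{eq:wave}
\end{equation}
The numerator of $\rho$ is the mean value of $m\cn^2$, so $\rho>0$. Before breaking, $u_N$ is close to $\dot u$ with a rapidly varying phase and with $m=\sin^2(\frac12\arg\alpha)$, where $\alpha(x,t)\in\mathbb C_+$ is the Riemann invariant of the Whitham system \cite{BM,LM}. At the catastrophe point we write $\alpha_\gc$ for the invariant and $\Phi_\gc/\epsilon$ for the phase, and correspondingly $m_\gc,\KK_\gc,\kappa_\gc,\rho_\gc$. The rest frame of the wave there has coordinates $(\tilde x,\tilde t)$ given by the Lorentz boost
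\begin{equation}
\tilde x\pm\tilde t=|\alpha_\gc|^{\pm1/2}\big((x-x_\gc)\pm(t-t_\gc)\big).
\label{eq:boost}
\end{equation}
In the setting of \cite{LM} one has $x_\gc=0$ and $|\alpha_\gc|=1$, so $(\tilde x,\tilde t)=(x,t-t_\gc)$.

\subsection{Main results and discussion}
Let $y(\tau)$ be the real tritronqu\'ee solution of the Painlev\'e-I equation and $h(\tau)$ its Hamiltonian:
\begin{equation}
y''=6y^2+\tau,\qquad y\sim-(-\tau/6)^{1/2}\ \text{ for }|\arg(-\tau)|<\tfrac45\pi,\qquad h:=-\tfrac12(y')^2+2y^3+\tau y.
\label{eq:PI}
\end{equation}
Both are meromorphic in $\mathbb C$, and $h'=y$. At each of the infinitely many poles $p$ we have $h=-(\tau-p)^{-1}+h_p+\OO((\tau-p)^3)$ for some constant $h_p$.

Our approximation is taken from the following family, in which $\zeta\in\mathbb C\cup\{\infty\}$:
\begin{equation}
\begin{split}
\UU(\nu,m,\zeta)&:=\dot u(\nu,m)-4\arg F,\qquad \UU(\nu,m,\infty):=\dot u(\nu,m),\\
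F&:=(\zeta+\Zj+\ii\sqrt m\cn)(\zeta^*+\Zj+\ii\sqrt m\cn)+(\dn-\ii\sqrt m\sn)^2.
\end{split}
\label{eq:U}
\end{equation}
If $\im F=0$, then $(\re\zeta+\Zj)\cn=\sn\dn$. This forces $\cn\neq0$ and $\re F=(\im\zeta)^2+\dn^2/\cn^2-m\ge1-m$. Thus $F$ avoids $(-\infty,0]$, and with the principal argument $\UU$ is smooth for finite $\zeta$.

The data enter through three functions $S$, $\Phi$ and $W$ that do not depend on $\epsilon$. They are constructed in Proposition~\ref{prop:g} from a scalar problem. All three depend real-analytically on $(x,t,H,J)\in\mathbb R^2\times\mathbb C^2$ near $(x_\gc,t_\gc,0,0)$. The function $S$ is complex, $\Phi$ is real, and $W=W(w;x,t,H,J)$ is a conformal map of a disk about $w=\alpha_\gc$. At the base point $W$ reduces to a map $W_\gc$ vanishing at $\alpha_\gc$, and
\begin{align}
S&=a(\ii\tilde x-\rho_\gc\tilde t)+\OO(\tilde x^2+\tilde t^2+|H|+|J|),\qquad a^2=\frac{\ii\kappa_\gc}{4\alpha_\gc W_\gc'(\alpha_\gc)},
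\label{eq:S-lin}\\
\Phi&=\Phi_\gc+\frac{\pi}{2\KK_\gc}\Big(\tilde t+\frac{4\re(aH)}{\kappa_\gc}\Big)+\OO(\tilde x^2+\tilde t^2+|H|^2+|J|).
\label{eq:Phi-lin}
\end{align}
The sign of $a$ is fixed in \eqref{eq:a}. In the setting of \cite{LM}, $a$ is the negative constant of the same name. By \eqref{eq:S-lin}, $(x,t)\mapsto S$ is a local diffeomorphism for small $H$ and $J$. Our small parameter is
\[
d:=\epsilon^{4/5}+|x-x_\gc|+|t-t_\gc|.
\]

\begin{definition}[Admissible pairs]\label{def:adm}
Given a regular point $\tau$ of $y$ and a root $\lambda$ of $2\lambda^3=-y'(\tau)$, set
\begin{equation}
s:=\epsilon^{4/5}\tau,\qquad c:=2\epsilon^{2/5}(\lambda^2-y(\tau)),\qquad H:=\epsilon^{6/5}(h(\tau)+\lambda),\qquad J:=\epsilon^{8/5}\lambda(\lambda^2-y(\tau)).
\label{eq:params}
\end{equation}
For a pole $p$ we also allow $(\tau,\lambda)=(p,\infty)$, with $c=J=0$ and $H=\epsilon^{6/5}h_p$. These are the limits of \eqref{eq:params} along the root $\lambda\sim(\tau-p)^{-1}$. Given $C_0>0$, the pair $(\tau,\lambda)$ is \emph{admissible} at $(x,t)$ if
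\begin{equation}
s=S(x,t,H,J)\qquad\text{and}\qquad |s|+|c|^2+|H|^{2/3}+|J|^{1/2}\le C_0d.
\label{eq:adm}
\end{equation}
\end{definition}

\begin{theorem}[Uniform asymptotics in a fixed neighborhood]\label{thm:main}
Under Assumption~\ref{ass}, for each sufficiently large $C_0$ there are constants $d_0,C>0$ such that the following holds for all $N$ and $(x,t)$ with $d\le d_0$, where $\epsilon=\epsilon_N$.
\begin{enumerate}[(i)]
\item There is an admissible pair at $(x,t)$.
\item For any admissible pair, evaluate $W$ and $\Phi$ at $(x,t,H,J)$ and define
\begin{equation}
\alpha:=W^{-1}(c),\qquad m:=\sin^2(\tfrac12\arg\alpha),\qquad \nu:=\frac{\Phi}{\epsilon},\qquad \zeta:=-\frac{\kappa(m)}{\hat a\,\epsilon^{1/5}\lambda},
\label{eq:main-params}
\end{equation}
where $\hat a$ is the square root of $\ii\kappa(m)/(4\alpha W'(\alpha))$ near $a$. Then
\begin{equation}
\big|\ee^{\ii u_N(x,t)/2}-\ee^{\ii\UU(\nu,m,\zeta)/2}\big|\le C\big(\epsilon^{4/5}+|x-x_\gc|+|t-t_\gc|\big).
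\label{eq:main}
\end{equation}
\end{enumerate}
\end{theorem}

On the whole window of \cite{LM}, the error in \eqref{eq:main} is $\OO(\epsilon^{4/5})$. This is to be compared with $\OO(\epsilon^{2/5})$ and $\OO(\epsilon^{1/5})$ on the two parts of the window treated there. Outside the window $|\tau|$ may be as large as a small multiple of $\epsilon^{-4/5}$. For large $\tau$ the Hamiltonian can no longer be treated as a perturbation, because the phase shift it produces has size up to $d^{3/2}/\epsilon$. It also feeds back into the map from $(x,t)$ to $\tau$, which is why the equation in \eqref{eq:adm} is implicit.

Near a pole the formula simplifies. Put
\begin{equation}
U(X,T;m,\Omega):=\UU\Big(\Omega+\frac{\pi T}{2\KK(m)},\,m,\,\kappa(m)(\rho(m)T-\ii X)\Big).
\label{eq:defect}
\end{equation}
This is the defect solution of \cite[Section 1.2]{LM}. Indeed the functions $\mathrm p,q,r$ defined there satisfy $(1-m)\mathrm p=-\Zj$ and hence $F^*=-4\kappa(r+\ii q)$.

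\begin{theorem}[Defects at distant poles]\label{thm:defects}
Suppose that Assumption~\ref{ass} holds, and let $\mathcal K\subset\mathbb R^2$ be compact. There is $d_1>0$ with the following property. For a pole $p$ with $\epsilon^{4/5}(1+|p|)\le d_1$, define $(x_p,t_p)$ near $(x_\gc,t_\gc)$ and $\Omega_p$ by
\[
S(x_p,t_p,\epsilon^{6/5}h_p,0)=\epsilon^{4/5}p,\qquad \Omega_p:=\epsilon^{-1}\Phi(x_p,t_p,\epsilon^{6/5}h_p,0).
\]
If $(\tilde x,\tilde t)=(\tilde x_p+\epsilon X,\tilde t_p+\epsilon T)$, then
\[
\ee^{\ii u_N(x,t)/2}=\ee^{\ii U(X,T;m_\gc,\Omega_p)/2}+\OO\big(\epsilon^{4/5}(1+|p|)\big),
\]
uniformly in $N$, $p$ and $(X,T)\in\mathcal K$.
\end{theorem}

The number of defects covered therefore grows without bound as $\epsilon\to0$. For a fixed pole, \eqref{eq:S-lin}--\eqref{eq:Phi-lin} show that our center and phase differ from those of \cite[Theorem 1.2]{LM} by $\OO(\epsilon^{6/5})$ and $\OO(\epsilon^{1/5})$. That theorem follows, and these two shifts alone reduce its error from $\OO(\epsilon^{1/5})$ to $\OO(\epsilon^{4/5})$.

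Between the poles, the same method shows where $y$ itself appears.

\begin{theorem}[Correction to the Riemann invariant]\label{thm:invariant}
Suppose that Assumption~\ref{ass} holds, and let $\tau^l:=\epsilon^{-4/5}a(\ii\tilde x-\rho_\gc\tilde t)$ range over a compact set containing no pole of $y$. Put
\[
\alpha:=\alpha_\gc\exp\Big(\frac{8\ii a^2}{\kappa_\gc}\epsilon^{2/5}y(\tau^l)\Big),\qquad
\nu:=\frac1\epsilon\Big(\Phi_\gc+\frac{\pi\tilde t}{2\KK_\gc}\Big)+\frac{2\pi\epsilon^{1/5}}{\KK_\gc\kappa_\gc}\re\big(ah(\tau^l)\big),
\]
and $m:=\sin^2(\frac12\arg\alpha)$. Then, uniformly,
\begin{equation}
\ee^{\ii u_N/2}=\dn-\ii\sqrt m\sn+\OO(\epsilon^{3/5}),\qquad
\epsilon(\partial_t\pm\partial_x)u_N=-2|\alpha|^{\pm1/2}\sqrt m\cn+\OO(\epsilon^{3/5}).
\label{eq:invariant}
\end{equation}
In particular,
\begin{equation}
\tfrac12\epsilon^2\big((\partial_tu_N)^2-(\partial_xu_N)^2\big)-\cos u_N=2m_\gc-1+16\epsilon^{2/5}\re\big(a^2y(\tau^l)\big)+\OO(\epsilon^{3/5}).
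\label{eq:energy}
\end{equation}
\end{theorem}

Expanding the first formula in \eqref{eq:invariant} through order $\epsilon^{1/5}$ gives \cite[Theorem 1.1]{LM}, whose constant $M$ equals $-4a/\sqrt{1-m_\gc}$. In \eqref{eq:energy} the fast oscillations have cancelled, so the tritronqu\'ee solution can be read from $u_N$ without averaging.

\begin{remark}
As in \cite{LM}, the existence of a simple catastrophe point is a hypothesis, supported there by numerical computation for $G=-\operatorname{sech}$. We do not exhibit a catastrophe with $x_\gc\neq0$. At a fixed point $(x,t)\ne(x_\gc,t_\gc)$ the bound \eqref{eq:main} is proportional to the distance and does not vanish as $\epsilon\to0$.
\end{remark}

\subsection{Relation to earlier work}
The role of the tritronqu\'ee solution was conjectured by Dubrovin, Grava and Klein \cite{DGK} for the focusing nonlinear Schr\"odinger equation. The conjecture was extended in \cite{DGKM} to Hamiltonian perturbations of elliptic systems, where $\epsilon^{2/5}y$ is predicted to correct the Riemann invariants. Theorem~\ref{thm:invariant} is a statement of that form for the Whitham system of sine-Gordon.

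Bertola and Tovbis \cite{BT} gave the first rigorous analysis, for the Schr\"odinger equation. They proved the counterpart of Theorem~\ref{thm:invariant}, with an error that grows to $\OO(\epsilon^{3/5-3\upsilon})$ at $\tau$-distance $\epsilon^\upsilon$ from a pole. At the poles they obtained the Peregrine breather with error $\OO(\epsilon^{1/5})$. They treated Painlev\'e-I poles for orthogonal polynomials in \cite{BT2}. The main results of both \cite{BT} and \cite{LM} require $\tau$ to be bounded, and we know of no earlier formula for either equation that is uniform on a full $\epsilon$-independent neighborhood of the catastrophe. Pelinovsky and White \cite{PW} constructed rogue waves on librational backgrounds by Darboux transformations, as models for the defects of \cite{LM}.

We take from \cite{LM} the reduction of the Riemann--Hilbert problem away from $\alpha_\gc$, which builds on Buckingham and Miller \cite{BM}. We also take from \cite{LM} the idea of letting the $g$-function be more singular at $\alpha_\gc$. The use of Schlesinger or Darboux transformations at the poles is due to \cite{BT,LM}. Growth bounds of the kind in Lemma~\ref{lem:growth} are due to Shimomura \cite{Sh} and Steinmetz \cite{St}. We include a short proof of the form we need, based on the classical auxiliary function $h-y'/(2y)$.

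\subsection{Plan of the paper and method}
Section~\ref{sec:RHP} collects the material from \cite{LM} and introduces the outer parametrix. In Section~\ref{sec:g} we construct a $g$-function outside a fixed disk about $\alpha_\gc$. On the boundary of the disk it reproduces exactly the action integral of the Painlev\'e-I Lax equation, including the terms that contain the Hamiltonian. Section~\ref{sec:PI} proves a WKB estimate for that equation which is uniform up to the poles. The cube root $\lambda$ enters through a gauge transformation that keeps the coefficients bounded there.

That gauge transformation is compensated by a rational factor in the outer parametrix. The factor is unitary on a line, so it stays bounded however large $\lambda$ is. Section~\ref{sec:proof} assembles the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:cor} proves the other two theorems. The calculations with elliptic functions are in the appendix.

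\subsection{Notation}
The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$. We set $\sigma_\pm:=\frac12(\sigma_1\pm\ii\sigma_2)$ and $\mb M:=(\sigma_1+\sigma_3)/\sqrt2=\mb M^{-1}$. A star denotes entrywise complex conjugation, and $f^\#(w):=f(w^*)^*$. On an oriented arc the subscripts $+$ and $-$ denote boundary values from the left and right, and the jump matrix of $\mb N$ is $\mb N_-^{-1}\mb N_+$. Implied constants may depend on $G$, the catastrophe point, $C_0$ and the compact sets in the theorems, but not on $\epsilon,x,t,\tau,\lambda$.

\section{The Riemann--Hilbert Problem at the Catastrophe Point}\label{sec:RHP}

\subsection{Definition of the condensate}
For $w\in\mathbb C\setminus\mathbb R_+$ put
\[
z:=\ii\sqrt{-w}\in\mathbb C_+,\qquad E(w):=\tfrac14(z-z^{-1}),\qquad Q(w;x,t):=\tfrac14\big((x+t)z-(x-t)z^{-1}\big).
\]
The phase integral is $\Psi(E):=\frac14\int(G(x)^2+16E^2)^{1/2}\dd x$, taken between the turning points for $0<-\ii E<-G(0)/4$. Define $E_0,\dots,E_{N-1}$ by $\Psi(E_n)=\pi\epsilon(n+\frac12)$, and let $\Pi_N:=\prod_n(E+E_n)/(E-E_n)$. The poles of $\Pi_N$ lie on the arc $P_\infty$ of the unit circle on which $0\le-\ii E\le-G(0)/4$.

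Let $\mb H(w;x,t)$ be the unique matrix, analytic off $\mathbb R_+$ except for simple poles at these points and continuous up to $\mathbb R_+$, such that $\mb H(\infty)=\Id$, $\mb H_+=\sigma_2\mb H_-\sigma_2$ on $\mathbb R_+$, and
\[
\operatorname*{Res}_{w=w_n}\mb H=(-1)^{n+1}\Big(\operatorname*{Res}_{w=w_n}\ee^{2\ii Q/\epsilon}\Pi_N\Big)\lim_{w\to w_n}\mb H\sigma_-\qquad\text{whenever }E(w_n)=E_n.
\]
The condensate is defined modulo $4\pi$ by $\mb H(0)=\ee^{-\ii u_N\sigma_2/2}$; see \cite[Section 2.1]{LM}. We extend $\mb H$ to $\im z<0$ by $\mb H(-z):=\sigma_2\mb H(z)\sigma_2$, which makes it analytic at $z=0$ and $z=\infty$. Other matrices with this jump on $\mathbb R_+$ are extended in the same way.

\subsection{The problem with lenses opened}
Orient both halves of $P_\infty$ toward $w=1$, and set
\[
\theta_0:=\Psi\circ E,\qquad L(w):=\frac{\sqrt{-w}}{\pi}\int_{P_\infty}\frac{\theta_0(\xi)\,\dd\xi}{\sqrt{-\xi}\,(\xi-w)},\qquad k:=2\ii Q+L-\ii\theta_0,\qquad Y_N:=\Pi_N\ee^{-L/\epsilon}.
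\]
A simple gradient catastrophe point comes with the following objects \cite[Sections 3.1--3.3 and 3.5]{LM}. There are arcs $\gamma$ from $1-\delta$ to $\alpha_\gc$ and $\beta$ from $\alpha_\gc$ to $1$, which form a loop in $\mathbb C_+$ around $P_\infty\cap\mathbb C_+$ that meets $P_\infty$ only at $w=1$. There is a bounded function $g_\gc=g_\gc^\#$, analytic off $\beta\cup\beta^*\cup\mathbb R_+$ and vanishing at $0$ and $\infty$. Its boundary values add up to $0$ on $\mathbb R_+$ and to $k(w;x_\gc,t_\gc)-\ii\Phi_\gc$ on $\beta$. The real part of
\[
\varphi_\gc:=k(\cdot\,;x_\gc,t_\gc)-2g_\gc-\ii\Phi_\gc
\]
is zero on $\beta$, positive on both sides of $\beta$, and negative on $\gamma\setminus\{\alpha_\gc\}$. Finally, $\varphi_\gc$ is locally $(w-\alpha_\gc)^{5/2}$ times a nonvanishing analytic function.

Going once around $\alpha_\gc$ from $\beta$, one meets five sectors in which $\re\varphi_\gc$ has signs $+,-,+,-,+$, and $\gamma$ arrives in one of the two negative ones. Hence there are a sign $\varsigma=\pm1$ and a conformal map $W_\gc$ with
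\begin{equation}
\varphi_\gc=\tfrac85W_\gc^{5/2},
\label{eq:Wgc}
\end{equation}
where $\arg W_\gc$ runs from $\varsigma\pi/5$ on one side of $\beta$ to $-9\varsigma\pi/5$ on the other, and $\gamma$ may be taken locally along $\arg W_\gc=-2\varsigma\pi/5$. The configuration in \cite[Section 4]{LM} has $\varsigma=1$. We let the two edges of the lens about $\beta$ leave $\alpha_\gc$ along $\arg W_\gc=0$ and $\arg W_\gc=-8\varsigma\pi/5$. Let $U_r:=\{|w-\alpha_\gc|<r\}$. Fix $r_0$ so small that all this holds in $U_{3r_0}\subset\mathbb C_+\setminus P_\infty$, and write $U:=U_{r_0}$.

\begin{proposition}[Lu and Miller]\label{prop:LM}
There is a contour $\Sigma\supset\mathbb R_+$, independent of $x,t,N$, with the following property. For large $N$ there is a bounded matrix $\mb N=\mb N^\#$, analytic off $\Sigma$ and equal to $\mb H$ near $0$ and $\infty$, such that:
\begin{enumerate}[(a)]
\item The jump conditions for $\mb N\ee^{-\ii Q\sigma_3/\epsilon}$ do not depend on $(x,t)$.
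\item In $U$, let $\mb\Delta:=\Id$ inside the lens and $\mb\Delta:=Y_N^{\sigma_3/2}=\Id+\OO(\epsilon)$ outside it. With all arcs oriented away from $\alpha_\gc$, the matrix $\mb P:=\mb N\mb\Delta^{-1}\ee^{-k\sigma_3/(2\epsilon)}$ has jump $-\ii\sigma_1$ on $\beta$, $\Id+\ii\sigma_-$ on $\gamma$, and $\Id+\ii\sigma_+$ on the lens edges.
\item Let $\mb O_\gc:=\mb N(\cdot\,;x_\gc,t_\gc)\ee^{-g_\gc\sigma_3/\epsilon}$. Its jump on $\beta$ is $-\ii\sigma_1\ee^{\ii\Phi_\gc\sigma_3/\epsilon}$. On the rest of $(\Sigma\cap\mathbb C_+)\setminus U$, its jump $\mb V_\gc$ has diagonal entries $1+\OO(\epsilon)$ and off-diagonal entries $\OO(\ee^{-\delta'/\epsilon})$ for some $\delta'>0$. On $\mathbb R_+$ we have $\mb O_{\gc+}=\sigma_2\mb O_{\gc-}\sigma_2\mb V_\gc$, where $\mb V_\gc-\Id$ is $\OO(\epsilon)$ and is supported in $[1-\delta,1+\delta]$.
\end{enumerate}
\end{proposition}

\begin{proof}
The matrix $\mb N$ is the one in \cite[Section 2.3]{LM}, and (a) and (b) are read off from its jumps. The estimates in (c) are those of \cite[Section 3.4.1]{LM}. Outside $U$ they use only the sign conditions above and the local analysis at $w=1$, so they hold at the catastrophe point, as is also used in \cite[Section 4.6.2]{LM}.

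On one arc, called $\eta^-$ in \cite{LM}, only the bound $\OO(\epsilon)$ is recorded for the off-diagonal entry. That entry has modulus $|\omega^{1/2}-\omega^{-1/2}|\,|\ee^{-\varphi_\gc/\epsilon}|$, where $\omega=1+\ee^{2\ii\theta_0/\epsilon}$ and $\re\varphi_\gc\ge0$. By \cite[Proposition 2.1]{LM}, $\omega=1+\OO(\epsilon)$ uniformly on $\eta^-$. Since $\theta_0$ does not depend on $\epsilon$, $\re(2\ii\theta_0)$ has a negative upper bound there, and the entry is exponentially small.
\end{proof}

\subsection{The outer parametrix}\label{sec:outer}
In this subsection $\alpha=|\alpha|\ee^{\ii\theta}\in\mathbb C_+$ is arbitrary, $m=\sin^2(\theta/2)$, and $\beta$ is any simple piecewise smooth arc in $\mathbb C_+$ from $\alpha$ to $1$. The arc $\beta^*$ is also oriented toward $1$.

By \cite[Proposition A.1]{LM}, which rests on \cite{BM}, for $\nu\in\mathbb R$ there is a unique matrix $\mb Y(w;\nu)$ with these properties. It is analytic off $\beta\cup\beta^*\cup\mathbb R_+$, tends to $\Id$ at $\infty$, and is bounded except for inverse fourth-root growth at $\alpha$ and $\alpha^*$. Its jumps are $-\ii\sigma_1\ee^{\ii\nu\sigma_3}$ on $\beta$ and $-\ii\sigma_1\ee^{-\ii\nu\sigma_3}$ on $\beta^*$, and $\mb Y_+=\sigma_2\mb Y_-\sigma_2$ on $\mathbb R_+$. This matrix satisfies $\mb Y^\#=\mb Y$, $\det\mb Y=1$ and
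\[
\mb Y(0;\nu)=\ee^{-\ii\dot u(\nu,m)\sigma_2/2}.
\]
Away from $\alpha$ and $\alpha^*$ it is bounded uniformly in $\nu$ and locally uniformly in $\alpha$. It is $2\pi$-periodic in $\nu$, and it is smooth in $\nu$ by the theta function formula in \cite[Appendix A]{LM}.

Put $z_\alpha:=z/|\alpha|^{1/2}$. Let $j(w)$ be the function analytic off the same cuts with
\[
j^2=z_\alpha^2+z_\alpha^{-2}-2\cos\theta=\frac{(w-\alpha)(w-\alpha^*)}{|\alpha|w},\qquad j=z_\alpha+\OO(z^{-1})\ \text{ as }w\to\infty.
\]
It changes sign across each cut. Also $j^\#=-j$, $j=-z_\alpha^{-1}+\OO(z)$ as $w\to0$, and $(j^2)'(\alpha)=4\ii\kappa/\alpha$. Define
\[
B(w):=\frac1{2\pi}\Big(\int_\beta-\int_{\beta^*}\Big)\frac{\dd\xi}{j_+(\xi)(\xi-w)},\qquad B_0:=B-\frac{\ii}{2j}.
\]
Then $B^\#=-B$, and $B$ is bounded near $w=1$ because its density is Lipschitz there. By the Plemelj formula, the boundary values of $jB$ add up to $\ii$ on $\beta$, to $-\ii$ on $\beta^*$ and to $0$ on $\mathbb R_+$, and $B_0$ is analytic in $\mathbb C_+$. The next two lemmas are proved in the appendix.

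\begin{lemma}\label{lem:outer}
We have $B(0)=-\ii\KK/\pi$ and $\frac{\pi}{2\KK}B_0(\alpha)=-\frac14(\ii+\rho)$. With $\dot u_T:=-2\sqrt m\cn$,
\begin{equation}
\mb X:=j\mb Y\sigma_3\mb Y^{-1}=z_\alpha\sigma_3+\dot u_T\sigma_2-z_\alpha^{-1}(\sigma_3\cos\dot u+\sigma_1\sin\dot u).
\label{eq:X}
\end{equation}
\end{lemma}

For $\Lambda\in\mathbb C$ let
\begin{equation}
\mb G(v):=(\Id-\Lambda\sigma_+)(\Id-\Lambda v^{-1}\sigma_-).
\label{eq:G}
\end{equation}

\begin{lemma}\label{lem:darboux}
Let $v$ be conformal on a disk in $\mathbb C_+$ that contains $\alpha$ and meets $\beta$ in a single arc, with $v(\alpha)=0$. Fix a branch of $v^{1/4}$ cut along $\beta$, and put $\hat a:=\lim_{w\to\alpha}j/(4v^{1/2})$. For all $\Lambda\in\mathbb C$ and $\nu\in\mathbb R$ there is a matrix $\mb D=\mb D^\#$, rational in $z$, with $\det\mb D=1$, $\mb D(\infty)=\Id$ and $\mb D_+=\sigma_2\mb D_-\sigma_2$ on $\mathbb R_+$, such that:
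\begin{enumerate}[(a)]
\item $\mb C:=\mb D\mb Y\ee^{-\ii\nu\sigma_3/2}\sigma_1\mb Mv^{-\sigma_3/4}\mb G(v)^{-1}$ is analytic in the disk.
\item $\|\mb D(w)\|\le C(|w|+|\alpha|)^2/|(w-\alpha)(w-\alpha^*)|$, where $C$ is an absolute constant.
\item $\mb D(0)\mb Y(0)=\ee^{-\ii\UU(\nu,m,\zeta)\sigma_2/2}$ with $\zeta=-\kappa/(\hat a\Lambda)$.
\end{enumerate}
If $\Lambda=0$, then $\mb D=\Id$.
\end{lemma}

\section{A $g$-Function Matched to the Painlev\'e-I Action}\label{sec:g}

In this section $j,B,B_0$ refer to $\alpha=\alpha_\gc$. The quotient $W_\gc^{1/2}/j$ is analytic and nonvanishing in $U_{3r_0}$, and we define
\begin{equation}
a:=\lim_{w\to\alpha_\gc}\frac{j(w)}{4W_\gc(w)^{1/2}}.
\label{eq:a}
\end{equation}
Its square is as stated in \eqref{eq:S-lin}. Let $\mathcal A:=\{r_0/2<|w-\alpha_\gc|<2r_0\}$, and choose $r_1>0$ with $|W_\gc|\ge2r_1$ on $\mathcal A$. For small $s,H,J$ and $|W|>r_1/4$, define $\Theta$ by
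\begin{equation}
\Theta'(W)^2=4W^3+2sW-2H-6JW^{-1},\qquad\Theta'\sim2W^{3/2},
\label{eq:Theta}
\end{equation}
integrating the expansion in half-integer powers of $W$ term by term. Thus
\[
\Theta=\tfrac45W^{5/2}+sW^{1/2}+HW^{-1/2}+JW^{-3/2}+\cdots,
\]
where the omitted terms are at least quadratic in $(s,H,J)$ and are $\OO(W^{-3/2})$.

\begin{proposition}\label{prop:g}
For $(x,t,H,J)$ near $(x_\gc,t_\gc,0,0)$ there are $S\in\mathbb C$, $\Phi\in\mathbb R$ and a conformal map $W$ of $U_{3r_0/2}$, depending real-analytically on $(x,t,H,J)$ and equal to $0,\Phi_\gc,W_\gc$ at the base point. They satisfy \eqref{eq:S-lin}--\eqref{eq:Phi-lin}. There is also a function $f=f^\#$, analytic off $\beta\cup\overline{U_{r_0/2}}$, its conjugate and $\mathbb R_+$, with the following properties.
\begin{enumerate}[(a)]
\item $f_++f_-=0$ on $\mathbb R_+$, and $f_++f_-=-\ii(\Phi-\Phi_\gc)$ on $\beta\setminus U$.
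\item $f=\OO(|\tilde x|+|\tilde t|+|H|+|J|)$ on compact subsets of $\mathbb C\setminus(U\cup U^*\cup\{0\})$.
\item The function $g:=g_\gc+\ii(Q-Q_\gc)+f$, where $Q_\gc:=Q(\cdot\,;x_\gc,t_\gc)$, vanishes at $0$ and $\infty$, and
\begin{equation}
k-2g-\ii\Phi=2\Theta(W(w))\quad\text{on }\mathcal A\setminus\beta,\quad\text{with }s=S.
\label{eq:match}
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the Banach algebra of bounded analytic functions on $\mathcal A$. The Laurent splitting $\mathcal B=\mathcal B_+\oplus\mathcal B_-$ has bounded projections $\pi_\pm$. Elements of $\mathcal B_+$ extend to $U_{2r_0}$, and elements of $\mathcal B_-$ extend to $|w-\alpha_\gc|>r_0/2$ and vanish at $\infty$. For $W\in\mathcal B_+$ near $W_\gc$ put $W^{1/2}:=W_\gc^{1/2}(W/W_\gc)^{1/2}$ on $\mathcal A\setminus\beta$. Then
\[
\mathcal N(W,s,H,J):=\frac{\Theta(W)-\frac45W_\gc^{5/2}}{j}
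\]
is single-valued on $\mathcal A$. It is a holomorphic map into $\mathcal B$ that vanishes at $(W_\gc,0,0,0)$. Define
\begin{equation}
P:=\pi_-\mathcal N,\quad \Phi:=\Phi_\gc+\frac{\pi}{2\KK_\gc}\big(\tilde t+4\im P(0)\big),\quad
f:=-j\Big(\frac\ii4(\tilde x+\tilde t)+(\Phi-\Phi_\gc)B+P-P^\#\Big).
\label{eq:f}
\end{equation}
Then $f^\#=f$ and (a) holds. By \eqref{eq:boost}, $Q-Q_\gc=\frac14((\tilde x+\tilde t)z_\alpha-(\tilde x-\tilde t)z_\alpha^{-1})$. So $g-g_\gc$ is an odd function of $z$ near $0$ and $\infty$, with at most simple poles. The pole at $\infty$ cancels. The coefficient of $z_\alpha^{-1}$ at $0$ is
\[
\tfrac\ii2\tilde t+(\Phi-\Phi_\gc)B(0)+2\ii\im P(0),
\]
which vanishes by Lemma~\ref{lem:outer} and the choice of $\Phi$. Hence $g(0)=g(\infty)=0$.

Since $k-2g-\ii\Phi=\varphi_\gc-2f-\ii(\Phi-\Phi_\gc)$, \eqref{eq:Wgc} shows that \eqref{eq:match} is equivalent to
\begin{equation}
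\pi_+\mathcal N+P^\#-\tfrac\ii4(\tilde x+\tilde t)-(\Phi-\Phi_\gc)B_0=0.
\label{eq:IFT}
\end{equation}
This is a real-analytic equation in $\mathcal B_+$ for the unknown $(W,s)\in\mathcal B_+\times\mathbb C$. At the base point,
\[
\delta\mathcal N=\frac{W_\gc^{1/2}}{j}\big(2W_\gc\,\delta W+\delta s+W_\gc^{-1}\delta H+W_\gc^{-2}\delta J\big).
\]
The first two terms lie in $\mathcal B_+$ and do not affect $P$. The derivative of \eqref{eq:IFT} in $(W,s)$ is therefore $(\delta W,\delta s)\mapsto(W_\gc^{1/2}/j)(2W_\gc\delta W+\delta s)$. This is an isomorphism onto $\mathcal B_+$, because the only zero of $W_\gc$ is simple. The analytic implicit function theorem gives $W$ and $s=S$. Conformality on the smaller disk follows from Cauchy's estimates, and (b) follows from \eqref{eq:f}.

When $H=J=0$, $P$ vanishes to first order in $(\tilde x,\tilde t)$. Evaluating the linearization of \eqref{eq:IFT} at $\alpha_\gc$ gives
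\[
\frac{\delta s}{4a}=\frac\ii4(\tilde x+\tilde t)+\frac{\pi\tilde t}{2\KK_\gc}B_0(\alpha_\gc)=\frac14(\ii\tilde x-\rho_\gc\tilde t),
\]
which proves \eqref{eq:S-lin}. The part of $P$ linear in $H$ is $H\pi_-(j^{-1}W_\gc^{-1/2})=aH\alpha_\gc/(\ii\kappa_\gc(w-\alpha_\gc))$. At $w=0$ this equals $\ii aH/\kappa_\gc$, which proves \eqref{eq:Phi-lin}.
\end{proof}

\section{Uniform Estimates for Painlev\'e-I}\label{sec:PI}

\subsection{Bounds on large disks}
Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $R\ge1$ put
\[
V:=h-\chi\big(|y|/R^2\big)\frac{y'}{2y}.
\]
This is a smooth function on $\mathbb C$, and $V(p)=h_p$ at each pole.

\begin{lemma}\label{lem:growth}
There are constants $\delta_0,\delta_1\in(0,1)$ and $R_0,L_0\ge2$ such that the following holds for $R\ge R_0$, with implied constants independent of $R$.
\begin{enumerate}[(a)]
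\item $|V|\le R^6$ on the disk $|\tau|\le\delta_0R^4$.
\item On every closed subdisk of radius $\delta_1/R$, either $|y|\le2L_0R^2$ throughout or $|y|\ge L_0R^2$ throughout. In the first case all three roots of $2\lambda^3=-y'$ satisfy
\begin{equation}
\lambda^2-y=\OO(R^2),\qquad h+\lambda-V=\OO(R),\qquad\lambda(\lambda^2-y)=\OO(R^3).
\label{eq:roots}
\end{equation}
In the second case there is a meromorphic root that satisfies \eqref{eq:roots}, and the three left-hand sides vanish at the poles.
\item If the subdisk is centered at a pole $p$, then that root satisfies, with $\sigma:=\tau-p$,
\[
\lambda=\sigma^{-1}+\OO(R^4\sigma^3),\qquad y=\sigma^{-2}+\OO(R^4\sigma^2),\qquad h=-\sigma^{-1}+h_p+\OO(R^4\sigma^3).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a point at which $|\tau|\le R^4$ and $|V|\le R^6$. The definition of $h$ gives
\begin{equation}
(y')^2+\chi\,y'/y=4y^3+2\tau y-2V.
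\label{eq:quadratic}
\end{equation}
Since $|\chi/y|\le1$, it follows that
\begin{equation}
y'=\OO\big((|y|+R^2)^{3/2}\big).
\label{eq:yprime}
\end{equation}
We claim that $|\nabla V|\le C_1R^2$ at such a point, with $C_1$ depending only on $\chi$. If $|y|\le2R^2$, this follows from $h'=y$, $y'=\OO(R^3)$ and $y''=\OO(R^4)$, because $|y|\ge R^2$ on the support of the cutoff. If $|y|>2R^2$, then \eqref{eq:PI} gives
\[
V'=\frac{\tau}{2y}-\frac h{y^2}=\frac\tau{2y}-\frac V{y^2}-\frac{y'}{2y^3}=\OO(R^2).
\]
The origin is a regular point of $y$ \cite{CHT}, so $|V(0)|=|h(0)|\le R^6/4$ for large $R$. Take $\delta_0\le1/(4C_1)$. Along a radius of the disk $|\tau|\le\delta_0R^4$, as long as $|V|\le R^6$, the claim gives $|V|\le R^6/2$. By continuity this proves (a), and \eqref{eq:yprime} holds on the whole disk.

Where $|y|\ge2R^2$, \eqref{eq:quadratic} and \eqref{eq:yprime} give
\begin{equation}
(y')^2/(4y^3)=1+\OO(R^4/|y|^2).
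\label{eq:ratio}
\end{equation}
Choose $L_0$ so that this error is at most $\frac12$ when $|y|\ge L_0R^2$. By \eqref{eq:yprime}, $(|y|+R^2)^{-1/2}$ is Lipschitz with a constant independent of $R$. The alternative in (b) therefore holds for small $\delta_1$. In the first case $\lambda=\OO(R)$ and $h-V=\OO(R)$, which gives \eqref{eq:roots}. In the second case take
\[
\lambda:=-\frac{y'}{2y}\Big(\frac{4y^3}{(y')^2}\Big)^{1/3}
\]
with the principal cube root. By \eqref{eq:ratio}, the three quantities in \eqref{eq:roots} are $\OO(R^4|y|^{-1})$, $\OO(R^4|y|^{-3/2})$ and $\OO(R^4|y|^{-1/2})$. This proves (b).

In (c), $y$ has no zeros and only double poles in the subdisk. So $\omega:=y^{-1/2}$ is analytic there, and we choose its sign so that $\omega'(p)=1$. The left-hand side of \eqref{eq:ratio} is $(\omega')^2$. Hence $|\omega'-1|\le\frac12$, so that $\frac12|\sigma|\le|\omega|\le\frac32|\sigma|$, and then $\omega'=1+\OO(R^4\sigma^4)$. The expansions follow from $y=\omega^{-2}$, $\lambda=(\omega')^{1/3}/\omega$ and $h'=y$.
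\end{proof}

\subsection{The Lax equation}
We use the following facts from Kapaev \cite[Section 2]{Ka}; see also \cite[Section 4.5]{LM}. At a regular point $\tau$ of $y$, the system
\begin{equation}
\frac{\partial\mb L}{\partial\xi}=\begin{bmatrix}-y'&2\xi^2+2y\xi+2y^2+\tau\\2(\xi-y)&y'\end{bmatrix}\mb L
\label{eq:Lax}
\end{equation}
has entire solutions $\mb L_n(\xi;\tau)$, $n\in\mathbb Z$, such that
\begin{equation}
\mb L_n=\xi^{\sigma_3/4}\mb M\big(\Id+\OO(\xi^{-1/2})\big)\ee^{(\frac45\xi^{5/2}+\tau\xi^{1/2})\sigma_3}
\label{eq:canonical}
\end{equation}
as $\xi\to\infty$ in closed subsectors of $|\arg\xi-(2n-1)\pi/5|<2\pi/5$, for fixed $\tau$. They are related by
\begin{equation}
\mb L_{n+5}=\ii\mb L_n\sigma_1,\qquad \mb L_{n+1}=\mb L_n(\Id+s_n\sigma_+)\ \ (n\text{ odd}),\qquad \mb L_{n+1}=\mb L_n(\Id+s_n\sigma_-)\ \ (n\text{ even}).
\label{eq:Stokes}
\end{equation}
For the real tritronqu\'ee solution, $s_n=\ii$ if $n\equiv0,\pm1$ and $s_n=0$ if $n\equiv\pm2\pmod5$.

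We need a version of \eqref{eq:canonical} that is uniform in $\tau$. To cover Theorem~\ref{thm:invariant} as well, call $(\tau,0)$ a \emph{reduced pair} at $(x,t)$ if $\tau$ is a regular point and \eqref{eq:params}--\eqref{eq:adm} hold with $\lambda=0$, the relation $2\lambda^3=-y'$ being dropped. Put $\eta:=d$ for an admissible pair and $\eta:=d^{3/4}$ for a reduced pair.

\begin{proposition}\label{prop:WKB}
Let $(\tau,\lambda)$ be an admissible pair with $\lambda\ne\infty$, or a reduced pair. Put $\Lambda:=\epsilon^{1/5}\lambda$ and $v:=W-c$. If $d$ is small enough, then
\begin{equation}
\epsilon^{\sigma_3/10}\mb L_n(\epsilon^{-2/5}W;\tau)=\mb G(v)v^{\sigma_3/4}\mb M\big(\Id+\OO(\eta)\big)\ee^{\Theta(W)\sigma_3/\epsilon}
\label{eq:WKB}
\end{equation}
uniformly for $|W|\ge r_1$ and $|\arg W-(2n-1)\pi/5|\le\pi/4$. Here $\arg v$ is taken close to $\arg W$.
\end{proposition}

\begin{proof}
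\emph{Step 1: the gauge transformation.} Consider an admissible pair. Set
\[
b_0:=s+\tfrac32c^2,\qquad b_1:=b_0-3c\Lambda^2,\qquad b_2:=\Lambda b_1,\qquad b_3:=\Lambda(b_2+\epsilon).
\]
We have $\epsilon^{2/5}y=\Lambda^2-c/2$ and $\epsilon^{3/5}y'=-2\Lambda^3$. So the left-hand side of \eqref{eq:WKB} solves $\epsilon\partial_W(\cdot)=\mb A(\cdot)$ with
\[
\mb A=\begin{bmatrix}2\Lambda^3&2(v^2+\Lambda^2v+\Lambda^4)+3cv+b_0\\2(v-\Lambda^2)+3c&-2\Lambda^3\end{bmatrix},\qquad
-\det\mb A=4W^3+2sW-2\epsilon^{6/5}h.
\]
Conjugating by the two factors of \eqref{eq:G} in turn, and using $\mb G^{-1}\mb G'=\Lambda v^{-2}\sigma_-$, we find
\begin{equation}
\mb G^{-1}\mb A\mb G-\epsilon\mb G^{-1}\mb G'=
\begin{bmatrix}-b_2v^{-1}&2v^2+3cv+b_1\\2v+3c+(b_0-b_1)v^{-1}-b_3v^{-2}&b_2v^{-1}\end{bmatrix}.
\label{eq:gauged}
\end{equation}

The coefficients $b_i$ are small however large $\Lambda$ is. Substitution in the definition of $h$ gives $\epsilon^{6/5}h=\Lambda^2b_1-\frac12cs-\frac14c^3$, and therefore
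\[
b_3=H+\tfrac12cs+\tfrac14c^3=\OO(d^{3/2})
\]
by \eqref{eq:adm}. Also $b_0=\OO(d)$ and $\epsilon\le d^{5/4}$. We claim that
\begin{equation}
b_2=\OO(d^{5/4}),\qquad b_1=\OO(d),\qquad c\Lambda=\OO(d^{3/4}).
\label{eq:b-bounds}
\end{equation}
If $|\Lambda|\le d^{1/4}$ this is immediate. Otherwise use successively $b_2=b_3/\Lambda-\epsilon$, $b_1=b_2/\Lambda$ and $3c\Lambda=(b_0-b_1)/\Lambda$.

\emph{Step 2: a nearly diagonal system.} The matrix $\mb Z:=\mb Mv^{-\sigma_3/4}\mb G^{-1}\epsilon^{\sigma_3/10}\mb L_n$ solves $\epsilon\mb Z'=\mb K\mb Z$, where $\mb K$ is traceless and
\begin{align*}
K_{11}&=2v^{3/2}+3cv^{1/2}+\tfrac12b_0v^{-1/2}-\tfrac12b_3v^{-3/2},\\
K_{12},\ K_{21}&=-(b_2+\tfrac14\epsilon)v^{-1}\mp\tfrac12\big((2b_1-b_0)v^{-1/2}+b_3v^{-3/2}\big).
\end{align*}
Only the two derivative terms, $-\epsilon\Lambda v^{-2}\sigma_-$ and $-\frac14\epsilon v^{-1}\sigma_3$, change the determinant. Since $H=\epsilon^{6/5}h+\epsilon\Lambda$ and $J=\frac12\epsilon c\Lambda$, we get
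\begin{align*}
-\det\mb K&=-\det\mb A-\frac{\epsilon\Lambda(2v^2+3cv+b_1)}{v^2}+\frac{\epsilon b_2}{2v^2}+\frac{\epsilon^2}{16v^2}\\
&=\Theta'(W)^2-\frac{3\epsilon c^2\Lambda}{vW}-\frac{\epsilon b_2}{2v^2}+\frac{\epsilon^2}{16v^2}.
\end{align*}
For small $d$ and $|W|>r_1/4$ it follows from \eqref{eq:b-bounds} that
\begin{equation}
\Big|\frac{K_{11}}{2W^{3/2}}-1\Big|+\Big|\frac{\Theta'}{2W^{3/2}}-1\Big|\le\frac14,\qquad K_{12},K_{21}=\OO(\eta),\qquad\det\mb K+(\Theta')^2=\OO(\epsilon\eta).
\label{eq:K-bounds}
\end{equation}

For a reduced pair, $\mb G=\Id$, $b_1=b_0$ and $b_2=b_3=0$. The coefficient matrix is \eqref{eq:gauged} minus $\epsilon^{3/5}y'\sigma_3$. The definition of $h$ and \eqref{eq:adm} give $\epsilon^{3/5}y'=\OO(d^{3/4})$. This adds $\OO(d^{3/4})$ to $K_{12}$ and $K_{21}$, and now $-\det\mb K=(\Theta')^2+\epsilon^{8/5}y'/(2v)+\epsilon^2/(16v^2)$. So \eqref{eq:K-bounds} holds in this case too.

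\emph{Step 3: integration from infinity.} The rest is the standard Levinson argument. Let $\mu:=(-\det\mb K)^{1/2}=\Theta'+\OO(\epsilon\eta|W|^{-3/2})$ and
\[
\mb T:=\Id+\frac{K_{21}\sigma_--K_{12}\sigma_+}{K_{11}+\mu}=\Id+\OO(\eta|W|^{-3/2}),
\]
so that $\mb K\mb T=\mu\mb T\sigma_3$. Then $\mb F:=\mb T^{-1}\mb Z\ee^{-\Theta\sigma_3/\epsilon}$ satisfies
\[
\mb F'=\epsilon^{-1}\Theta'[\sigma_3,\mb F]+\mb R\mb F,\qquad \mb R:=\epsilon^{-1}(\mu-\Theta')\sigma_3-\mb T^{-1}\mb T'.
\]
By Cauchy's estimate, $\mb R=\OO(\eta|W|^{-3/2})$ for $|W|\ge r_1/2$. With the parameters fixed, $v^{-\sigma_3/4}\mb G^{-1}v^{\sigma_3/4}\to\Id$ as $W\to\infty$. So \eqref{eq:canonical} gives $\mb F\to\Id$ in the sector.

In the variable $\omega=\frac45W^{5/2}$ the sector is $|\arg\omega-(n-\frac12)\pi|\le5\pi/8$. From a point of it draw the two rays with directions $(n-\frac12)\pi\pm\frac14\pi$. They stay in the sector, and along them $|\omega|$ is at least $\sin(\pi/8)$ times its initial value. Hence $|W|\ge r_1/2$ and $\int\|\mb R\|\,|\dd W|=\OO(\eta)$ on both rays. Since $|\dd\Theta/\dd\omega-1|\le\frac14$, $\re\Theta$ decreases along one ray and increases along the other. On the former, the first column of $\mb F$ satisfies
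\[
\mb f(W)=\begin{bmatrix}1\\0\end{bmatrix}-\int_W^\infty\begin{bmatrix}1&0\\0&\ee^{2(\Theta(\xi)-\Theta(W))/\epsilon}\end{bmatrix}\mb R(\xi)\mb f(\xi)\,\dd\xi,
\]
and the exponential has modulus at most $1$. Gronwall's inequality gives $\mb f=(1,0)^\top+\OO(\eta)$. The second column is treated on the other ray. Thus $\mb F=\Id+\OO(\eta)$, which gives \eqref{eq:WKB}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Existence of an admissible pair}
Let $C_S$ be a Lipschitz constant for $S$ with respect to the sum of the moduli of the increments of $x,t,H,J$. Fix $A\ge\max(4C_S,2,\delta_0R_0^4)$ and define $R\ge R_0$ by $\delta_0R^4=A\epsilon^{-4/5}d$. By Lemma~\ref{lem:growth}(a), $\epsilon^{6/5}V=\OO(d^{3/2})$ for $|\tau|\le\delta_0R^4$. So for small $d$ the continuous map
\[
\tau\mapsto\epsilon^{-4/5}S(x,t,\epsilon^{6/5}V(\tau),0)
\]
sends the disk $|\tau|\le\frac12\delta_0R^4$ into itself. By Brouwer's theorem it has a fixed point $\tau_0$.

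On the disk $|\tau-\tau_0|\le\delta_1/R$, Lemma~\ref{lem:growth}(b) supplies either three roots $\lambda$ or one. For each of them, with $H$ and $J$ as in \eqref{eq:params}, \eqref{eq:roots} gives
\[
\tau-\epsilon^{-4/5}S(x,t,H,J)=\tau-\tau_0+\OO\big(\epsilon^{2/5}|V(\tau)-V(\tau_0)|+\epsilon^{2/5}R+\epsilon^{4/5}R^3\big)=\tau-\tau_0+\OO(d^{1/2}/R).
\]
Here we used the bound $|\nabla V|\le C_1R^2$ from the proof of that lemma, and $\epsilon^{2/5}R^2=\OO(d^{1/2})$. The product of the left-hand sides over the supplied roots is a continuous function of $\tau$. For small $d$ its winding number on the boundary circle is $3$ or $1$. One of the factors therefore vanishes inside the disk. The resulting pair solves the equation in \eqref{eq:adm}. By Lemma~\ref{lem:growth} it also satisfies the inequality there, once $C_0$ exceeds a constant independent of $\epsilon,x,t$. This proves (i).

\subsection{The parametrices}
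Fix an admissible pair with $\lambda\ne\infty$, or a reduced pair. Take $W,\Phi,f,g$ from Proposition~\ref{prop:g} and $\alpha,m,\nu$ from \eqref{eq:main-params}. Then $W=W_\gc+\OO(d)$ and $\alpha=\alpha_\gc+\OO(d^{1/2})$.

Outside $U\cup U^*$ put $\mb O:=\mb N\ee^{-g\sigma_3/\epsilon}$. By Proposition~\ref{prop:LM}(a), $\mb O\ee^{f\sigma_3/\epsilon}$ has the same jumps as $\mb O_\gc$. So the jump of $\mb O$ on $\beta\setminus U$ is $-\ii\sigma_1\ee^{\ii\nu\sigma_3}$. On the other arcs, including $\mathbb R_+$, the matrix $\mb V_\gc$ is replaced by
\begin{equation}
\ee^{f_+\sigma_3/\epsilon}\mb V_\gc\ee^{-f_+\sigma_3/\epsilon}=\Id+\OO(\epsilon).
\label{eq:far}
\end{equation}
Off the real axis this estimate holds because $f=\OO(d)$, so that $|f|\le\delta'/4$ for small $d$. On $\mathbb R_+$ it holds because $f^\#=f$ and $f_++f_-=0$ make $f_+$ purely imaginary. In neither case does $f/\epsilon$ need to be bounded.

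Modify $\beta$ inside $U_{r_0/2}$ so that it starts at $\alpha$. Apply Lemma~\ref{lem:darboux} to the modified arc, with $v=W-c$, $\Lambda=\epsilon^{1/5}\lambda$, and the branch of $v^{1/4}$ that is close to $W_\gc^{1/4}$ on $\partial U$. The number $\hat a$ in that lemma has square $\ii\kappa(m)/(4\alpha W'(\alpha))$. It is close to $a$, by the maximum principle applied to the difference between $j/v^{1/2}$ and its counterpart at the base point. It is thus the number $\hat a$ of the theorem. The outer parametrix is $\dot{\mb O}:=\mb D\mb Y$. By Lemma~\ref{lem:darboux}(b), $\dot{\mb O}$ and its inverse are bounded outside $U\cup U^*$, uniformly in all parameters.

Inside $U$ we keep the original contours and put
\[
\dot{\mb P}(w):=\epsilon^{\sigma_3/10}\mb L_n(\epsilon^{-2/5}W(w);\tau)\sigma_1\qquad\text{where }\tfrac25\pi(n-1)<\arg W_\gc(w)<\tfrac25\pi n.
\]
By \eqref{eq:Stokes}, its jumps on $\arg W_\gc=2\pi n/5$ for $n=0,-\varsigma,-2\varsigma,-3\varsigma,-4\varsigma$ are
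\[
\Id+\ii\sigma_+,\qquad\Id+\ii\sigma_-,\qquad\Id,\qquad\Id,\qquad\Id+\ii\sigma_+,
\]
and its jump on $\beta$ is $-\ii\sigma_1$. These are the jumps of $\mb P$ in Proposition~\ref{prop:LM}(b). Both matrices are bounded and $\det\dot{\mb P}=1$, so $\mb P\dot{\mb P}^{-1}$ is analytic in $U$.

\subsection{Error analysis}
With $\mb C$ from Lemma~\ref{lem:darboux}(a), define
\[
\mb E:=\mb O\dot{\mb O}^{-1}\ \text{ outside }U\cup U^*,\qquad\mb E:=\mb P\dot{\mb P}^{-1}\mb C^{-1}\ \text{ in }U,
\]
and extend it to $U^*$ by $\mb E=\mb E^\#$. It is analytic in both disks, has no jump on $\beta\cup\beta^*$, and tends to $\Id$ at $\infty$.

On $\partial U$ we have $W/W_\gc=1+\OO(d)$, so Proposition~\ref{prop:WKB} applies in each sector. It gives
\[
\mb C\dot{\mb P}=\dot{\mb O}\ee^{-\ii\nu\sigma_3/2}\big(\Id+\OO(\eta)\big)\ee^{-\Theta\sigma_3/\epsilon}.
\]
The possibly large factor $\mb G$ has cancelled. By \eqref{eq:match}, $\mb O=\mb P\mb\Delta\ee^{\Theta\sigma_3/\epsilon}\ee^{\ii\nu\sigma_3/2}$ on $\partial U$. With clockwise orientation the jump of $\mb E$ on $\partial U$ is therefore
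\[
\dot{\mb O}\ee^{-\ii\nu\sigma_3/2}\big(\Id+\OO(\eta)\big)\mb\Delta\ee^{\ii\nu\sigma_3/2}\dot{\mb O}^{-1}=\Id+\OO(\eta),
\]
since $\nu$ is real and $\epsilon\le\eta$.

Now extend $\mb E$ to the $z$-plane by $\mb E(-z)=\sigma_2\mb E(z)\sigma_2$. By \eqref{eq:far} and the last estimate, it has jumps $\Id+\OO(\eta)$ on a compact contour that is independent of all parameters and avoids $z=0$. Standard small-norm theory, used as in \cite[Section 4.6.2]{LM}, gives
\begin{equation}
\mb H=\mb E\mb D\mb Y\ee^{g\sigma_3/\epsilon},\qquad\mb E=\Id+\OO(\eta),
\label{eq:final}
\end{equation}
in fixed neighborhoods of $z=0$ and $z=\infty$, on which $\mb E$ is analytic. Since $g(0)=0$, Lemma~\ref{lem:darboux}(c) yields \eqref{eq:main} for every admissible pair with $\lambda\neq\infty$.

Finally let $(p,\infty)$ be admissible at $(x,t)$, and keep $\epsilon$ fixed. Let $\tau\to p$ through regular points, with $\lambda\sim(\tau-p)^{-1}$. The quantities \eqref{eq:params} converge to their values at the pole. Because $(x,t)\mapsto S$ is a local diffeomorphism, these pairs are admissible with constant $2C_0$ at points converging to $(x,t)$. Choose $d_0$ and $C$ so that the estimate already proved holds with $2C_0$ for $d\le2d_0$. Both sides of \eqref{eq:main} are continuous, so it passes to the limit. This completes the proof of Theorem~\ref{thm:main}.

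\section{Proofs of Theorems~\ref{thm:defects} and \ref{thm:invariant}}\label{sec:cor}

\subsection{Proof of Theorem~\ref{thm:defects}}
Put $d_p:=\epsilon^{4/5}(1+|p|)$, and use Lemma~\ref{lem:growth} with $\delta_0R^4=A(1+|p|)$. Part (a) gives $H_p:=\epsilon^{6/5}h_p=\OO(d_p^{3/2})$. By \eqref{eq:S-lin}, the point $(x_p,t_p)$ exists for small $d_p$, and $d$ is comparable to $d_p$ for $(X,T)\in\mathcal K$.

Write $\tau=p+\epsilon^{1/5}\ell$, with $\ell$ in a large fixed disk. Then $R|\tau-p|=\OO(d_p^{1/4})$, so part (c) applies and gives
\[
(\epsilon^{1/5}\lambda)^{-1}=\ell+\OO(d_p),\qquad c=\OO(d_p),\qquad H=H_p+\OO(\epsilon d_p),\qquad J=\OO(\epsilon d_p).
\]
The first derivatives of $S$ and $\Phi$ differ by $\OO(d_p)$ from their values at the base point. Subtracting the equation for $(x_p,t_p)$ from the equation in \eqref{eq:adm} and dividing by $\epsilon$, we obtain
\[
\ell=a(\ii X-\rho_\gc T)+\OO(d_p).
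\]
The right-hand side is continuous in $\ell$, so Brouwer's theorem gives a solution, and hence an admissible pair for a suitable $C_0$. For this pair
\[
m=m_\gc+\OO(d_p),\qquad\nu=\Omega_p+\frac{\pi T}{2\KK_\gc}+\OO(d_p),\qquad\zeta=\kappa_\gc(\rho_\gc T-\ii X)+\OO(d_p).
\]
Since $\UU$ is smooth and is periodic in $\nu$, the result follows from \eqref{eq:main} and \eqref{eq:defect}.

\subsection{Proof of Theorem~\ref{thm:invariant}}
Here $d$ is comparable to $\epsilon^{4/5}$. On a pole-free disk of fixed radius about $\tau^l$, \eqref{eq:S-lin} gives $\epsilon^{-4/5}S(x,t,\epsilon^{6/5}h(\tau),0)=\tau^l+\OO(\epsilon^{2/5})$. This map has a fixed point $\tau=\tau^l+\OO(\epsilon^{2/5})$, and $(\tau,0)$ is a reduced pair with $c=-2\epsilon^{2/5}y(\tau)$. By \eqref{eq:S-lin}--\eqref{eq:Phi-lin}, its parameters $\alpha$ and $\nu$ agree with those in the theorem up to $\OO(\epsilon^{4/5})$ and $\OO(\epsilon^{3/5})$ respectively. Formula \eqref{eq:final} holds with $\mb D=\Id$ and $\eta=\OO(\epsilon^{3/5})$. Setting $w=0$ gives the first formula in \eqref{eq:invariant}.

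For the second, note that the residue conditions for $\mb H\ee^{-\ii Q\sigma_3/\epsilon}$ do not depend on $(x,t)$. By the usual dressing argument \cite[Proposition 2.1]{BM}, the matrices
\[
z^{\pm1}\mb H\sigma_3\mb H^{-1}+2\ii\epsilon\big((\partial_t\pm\partial_x)\mb H\big)\mb H^{-1}
\]
are Laurent polynomials in $z$. The second term vanishes at $z=\infty$ and equals $\epsilon(\partial_t\pm\partial_x)u_N\,\sigma_2$ at $z=0$. Comparing the constant terms at the two ends gives
\[
\mb H\sigma_3\mb H^{-1}=\begin{cases}\sigma_3+\epsilon(\partial_t+\partial_x)u_N\,\sigma_2z^{-1}+\OO(z^{-2}),&z\to\infty,\\
\mb H(0)\sigma_3\mb H(0)^{-1}-\epsilon(\partial_t-\partial_x)u_N\,\sigma_2z+\OO(z^2),&z\to0.\end{cases}
\]
By \eqref{eq:X}, the corresponding coefficients of $\mb Y\sigma_3\mb Y^{-1}$ are $|\alpha|^{1/2}\dot u_T\sigma_2$ and $-|\alpha|^{-1/2}\dot u_T\sigma_2$. By \eqref{eq:final} and Cauchy's formula the two sets of coefficients differ by $\OO(\eta)$. This proves \eqref{eq:invariant}.

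It follows that the left-hand side of \eqref{eq:energy} is $2m-1+\OO(\epsilon^{3/5})$. Since $\dd m/\dd(\arg\alpha)=\kappa(m)$, we have $m=m_\gc+8\epsilon^{2/5}\re(a^2y(\tau^l))+\OO(\epsilon^{4/5})$. This gives \eqref{eq:energy}.

\appendix
\section{Calculations for the Outer Parametrix}
In this appendix $z$ stands for $z_\alpha$, so that $w=\alpha$ corresponds to $z_0:=\ee^{\ii\theta/2}=\sqrt{1-m}+\ii\sqrt m$. We write $T:=2\KK\nu/\pi$, so that $\dot u_T=-2\sqrt m\cn$ is the $T$-derivative of $\dot u$.

\subsection{Proof of Lemma~\ref{lem:outer}}
Apply Cauchy's theorem to $\dd\xi/(\xi j)$ in $\mathbb C_+\setminus\beta$ and in $\mathbb C_-\setminus\beta^*$, and subtract. The integrals along $\mathbb R_+$ cancel. Putting $z=\ii\tan(\phi/2)$ on the negative axis, we get
\[
B(0)=-\frac1{2\pi}\int_{-\infty}^0\frac{\dd\xi}{\xi j(\xi)}=-\frac{\ii}{2\pi}\int_0^\pi\frac{\dd\phi}{\sqrt{1-m\sin^2\phi}}=-\frac{\ii\KK}\pi.
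\]

Near $\alpha$, the matrices $\mb Y\ee^{-\ii\nu\sigma_3/2}$ and $j^{\sigma_3/2}\mb M\sigma_1$ both have jump $-\ii\sigma_1$ on $\beta$ and inverse fourth-root growth. Hence
\[
\mb C_0=[\mb c_1\ \mb c_2]:=\mb Y\ee^{-\ii\nu\sigma_3/2}\sigma_1\mb Mj^{-\sigma_3/2}
\]
is analytic at $\alpha$, with $\det\mb C_0=1$. Put $f_1:=-j(\frac\ii4+\frac\pi{2\KK}B)$ and $n_0:=-\frac\ii4-\frac\pi{2\KK}B_0$, so that $f_1=jn_0-\ii\pi/(4\KK)$. The jumps of $\mb Y\ee^{Tf_1\sigma_3}$ do not depend on $T$. Its logarithmic derivative $\mb U:=\mb Y_T\mb Y^{-1}+f_1\mb Y\sigma_3\mb Y^{-1}$ therefore has no jump on $\beta\cup\beta^*$, and neither has $\mb X$. Both are analytic at $\alpha$, because
\begin{equation}
\mb X=-\mb C_0(j^2\sigma_++\sigma_-)\mb C_0^{-1},\qquad\partial_T\mb C_0=(\mb U-n_0\mb X)\mb C_0.
\label{eq:local}
\end{equation}
So $\mb X$ and $\mb U$ are traceless Laurent polynomials in $z$ with simple poles at $0$ and $\infty$. By the symmetry under $z\mapsto-z$, their constant terms are multiples of $\sigma_2$.

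The value of $B(0)$ shows that $4\ii f_1=-j+\OO(z)$ at $0$, while $4\ii f_1=j+\OO(z^{-1})$ at $\infty$. Thus $4\ii\mb U-\mb X$ vanishes at $\infty$, and $4\ii\mb U+\mb X$ equals $4\ii\mb Y_T(0)\mb Y(0)^{-1}=2\dot u_T\sigma_2$ at $0$. Hence $\mb X$ and $4\ii\mb U$ both have constant term $\dot u_T\sigma_2$. This proves \eqref{eq:X}, and it also gives
\begin{equation}
4\ii z\partial_z\mb U=\mb X-\dot u_T\sigma_2.
\label{eq:zU}
\end{equation}

Let $\mb c:=\mb c_2(z_0)$. By \eqref{eq:local},
\begin{equation}
\mb X(z_0)\mb x=\mb c\det(\mb c,\mb x)\quad\text{for all }\mb x\in\mathbb C^2,
\label{eq:nilpotent}
\end{equation}
and so $\det(\mb c,\mb B\mb c)=\operatorname{tr}(\mb X(z_0)\mb B)$ for every matrix $\mb B$. In particular $\det(\mb c,\sigma_2\mb c)=2\dot u_T$. Since $\mb X^2=j^2\Id$, also $\det(\mb c,z\partial_z\mb X\,\mb c)=z\partial_z(j^2)=8\ii\kappa$ at $z_0$. Let $\Gamma_0:=\det(\mb c_2,z\partial_z\mb c_2)|_{z=z_0}$. As $\mb U-n_0\mb X$ is traceless, \eqref{eq:local} and \eqref{eq:zU} give
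\[
\partial_T\Gamma_0=\det\big(\mb c,z\partial_z(\mb U-n_0\mb X)\mb c\big)=2\ii m\cn^2-8\ii\kappa\,n_0(\alpha).
\]
Now $\Gamma_0$ is periodic in $T$, and the mean of $m\cn^2$ is $\kappa\rho$. Therefore $n_0(\alpha)=\rho/4$, which is the stated value of $B_0(\alpha)$. This proves Lemma~\ref{lem:outer}.

We also need $\Gamma_0$ itself. The last display shows that $\Gamma_0-2\ii\Zj$ is constant. For $\nu=\pi/2$ the jumps of $\mb Y$ on $\beta$ and $\beta^*$ are $\mp\ii\sigma_2$, so $\mb Y=((w-\alpha)/(w-\alpha^*))^{\sigma_2/4}$. Then $\mb c_2$ is a scalar function times the eigenvector $(-1,\ii)^\top$ of $\sigma_2$, and $\Gamma_0=0$. Since $\Zj$ also vanishes at $T=\KK$,
\begin{equation}
\Gamma_0=2\ii\Zj.
\label{eq:Gamma}
\end{equation}

\subsection{Proof of Lemma~\ref{lem:darboux}}
The function $\omega:=v^{1/4}/j^{1/2}$ is analytic and nonvanishing in the disk, with $\omega(\alpha)^2=1/(4\hat a)$. We have $\mb C=\mb D\mb C_0\omega^{-\sigma_3}\mb G^{-1}$, so $\mb D=\Id$ works if $\Lambda=0$. Let $\Lambda\neq0$. The columns of $\mb C(\Id-\Lambda\sigma_+)$ are
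\[
\frac{\Lambda\omega}{v}\mb D\mb b\quad\text{and}\quad\omega\mb D\mb c_2,\qquad\text{where }\mb b:=\mb c_2+\frac{\omega^2j^2}{\Lambda}\mb c_1.
\]
By \eqref{eq:Gamma} and the definition of $\zeta$, $\det(\mb c,z\partial_z\mb b)=2\ii(\zeta+\Zj)$ at $z_0$. We look for
\[
\mb D=\Id+\frac{\mb A}{z-z_0}-\frac{\sigma_2\mb A\sigma_2}{z+z_0}-\frac{\mb A^*}{z+z_0^*}+\frac{\sigma_2\mb A^*\sigma_2}{z-z_0^*},\qquad\mb A\mb x:=\mb r\det(\mb c,\mb x),
\]
with $\mb r\in\mathbb C^2$. This form has the required symmetries, and $\mb D\mb c_2$ is analytic at $z_0$. Property (a) holds if $\mb D\mb b$ vanishes at $z_0$, that is, if
\begin{equation}
\frac{2\ii(\zeta+\Zj)}{z_0}\mb r-\frac{\dot u_T}{z_0}\sigma_2\mb r-\frac{\det(\mb c^*,\mb c)}{2\sqrt{1-m}}\mb r^*+\frac{\det(\mb c^*,\sigma_2\mb c)}{2\ii\sqrt m}\sigma_2\mb r^*=-\mb c.
\label{eq:linear}
\end{equation}

Use the components $x_\pm:=x_1\pm\ii x_2$. In them $(\sigma_2\mb x)_\pm=\mp x_\pm$, $(\mb x^*)_\pm=x_\mp^*$ and $2\ii\det(\mb x,\mb x')=x_-x'_+-x_+x'_-$. By \eqref{eq:X}, $X_{++}=-\dot u_T$ and $X_{\pm\mp}=z-\ee^{\pm\ii\dot u}/z$. Comparing with \eqref{eq:nilpotent}, and using $|\dot u|\le\theta$, we obtain
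\begin{equation}
c_+c_-=-2\ii\dot u_T,\qquad|c_\pm|^2=4\sin\tfrac12(\theta\mp\dot u)=4\sqrt m\,(\dn\pm\sqrt{1-m}\sn).
\label{eq:c}
\end{equation}
So $\det(\mb c^*,\mb c)=-4\ii\kappa\sn$ and $\det(\mb c^*,\sigma_2\mb c)=4\ii\sqrt m\dn$. Put $A_\pm:=2\ii(\zeta+\Zj)\pm\dot u_T$. The $+$ component of \eqref{eq:linear} and the conjugate of its $-$ component read
\[
\mb\Gamma\begin{bmatrix}r_+\\r_-^*\end{bmatrix}=-\begin{bmatrix}c_+\\c_-^*\end{bmatrix},\qquad
\mb\Gamma:=\begin{bmatrix}z_0^{-1}A_+&-2\ee^{\ii\dot u/2}\\2\ee^{\ii\dot u/2}&z_0A_-^*\end{bmatrix}.
\]
Here $\det\mb\Gamma=4F$, with $F$ as in \eqref{eq:U}. Since $F\neq0$, the system is solvable, and (a) follows.

By (a) and symmetry $\det\mb D$ has no poles, so it equals $1$. For real $z$ the symmetries give $\mb D=\sigma_2\mb D^*\sigma_2$, and hence $\mb D\in SU(2)$. The entries of $(z^2-z_0^2)(z^2-z_0^{*2})\mb D$ are therefore polynomials of degree at most $4$ that are bounded by $4$ on $[-1,1]$. Their coefficients are bounded by an absolute constant, which proves (b).

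The matrix $\mb D(0)$ is real, commutes with $\sigma_2$ and has determinant $1$. It is a rotation, determined by
\[
D_{++}(0)=1+\ii z_0^{-1}c_-r_++\ii z_0c_+^*r_-^*=\frac{\det\widehat{\mb\Gamma}}{\det\mb\Gamma},\qquad
\widehat{\mb\Gamma}:=\mb\Gamma-\ii\begin{bmatrix}c_+\\c_-^*\end{bmatrix}\begin{bmatrix}z_0^{-1}c_-&z_0c_+^*\end{bmatrix}.
\]
By \eqref{eq:c}, $\ii|c_\pm|^2=2(z_0\ee^{\mp\ii\dot u/2}-z_0^{-1}\ee^{\pm\ii\dot u/2})$. Thus
\[
\widehat{\mb\Gamma}=\begin{bmatrix}z_0^{-1}A_-&-2z_0^2\ee^{-\ii\dot u/2}\\2z_0^{-2}\ee^{-\ii\dot u/2}&z_0A_+^*\end{bmatrix},\qquad\det\widehat{\mb\Gamma}=4F^*.
\]
The $++$ entry of $\mb D(0)\mb Y(0)$ is then $\ee^{\ii\dot u/2}F^*/F=\ee^{\ii\UU/2}$. This proves (c).

\end{document}
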